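\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\mathfrak w}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Two-electron Hartree--Fock--Slater atoms]{Two-electron Hartree--Fock--Slater atoms:\\ uniqueness of the ground state and absence of spin symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hartree--Fock type system for two electrons of opposite spin, bound by a nucleus of charge $Z\ge2$, with a local exchange term. For the $X\alpha$ model we prove that, for every $\alpha\ge2/3$, the ground state is unique up to signs, radial and nondegenerate, and that its two orbitals coincide. This includes neutral helium in Kohn--Sham spin density theory with Dirac exchange, at the physical value $\alpha=2/3$. For $Z\geq3$ the same holds for every mass-subcritical power and every strength of the exchange term. In particular, atoms behave differently from the hydrogen molecule, where strong exchange is known to break the spin symmetry.
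\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hartree--Fock equations describe the electrons of an atom or a molecule by one-particle orbitals, coupled through their Coulomb potential and through a nonlocal exchange operator. Following Dirac \cite{D} and Slater \cite{Sl}, one often replaces this operator by a multiple of the cubic root of the density. For an atom with one electron of each spin, with orbitals $u$ and $v$, this gives the Hartree--Fock--Slater, or $X\alpha$, energy
\begin{equation}\label{Xalpha}
\frac12\int\big(|\nabla u|^2+|\nabla v|^2\big)-Z\int\frac{u^2+v^2}{|x|}+\frac12D(u^2+v^2)
-\frac{9\alpha}{8}\Big(\frac6\pi\Big)^{1/3}\int\big(|u|^{8/3}+|v|^{8/3}\big),
\end{equation}
where $D(f):=\iint f(x)f(y)|x-y|^{-1}dxdy$ and $\|u\|_2=\|v\|_2=1$. Slater's value is $\alpha=1$. The value $\alpha=2/3$ gives the Kohn--Sham model \cite{KS} in the exchange-only local spin density approximation.

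Minimizers are known to exist for neutral and positively charged systems \cite{AC,G}. Their uniqueness is much less understood. Without exchange it follows from convexity in the density \cite{BBL}, but the exchange term is concave, and the results we are aware of are perturbative. Le Bris \cite{LB} treated the Thomas--Fermi--Dirac--von Weizs\"acker model with a small exchange constant, and Griesemer and Hantsch \cite{GH} treated closed shell Hartree--Fock atoms with large nuclear charge. In numerical analysis, the nondegeneracy of Kohn--Sham minimizers is taken as an assumption, see e.g.\ \cite{CCM}.

Uniqueness can indeed fail. Holst, Hu, Lu, Marzuola, Song and Weare \cite{HHL} studied \eqref{Xalpha} with the nucleus replaced by two unit charges at distance $2R$. For each $R>0$ they proved that $u=v$ when the exchange is weak and that $u\ne v$ when it is strong. They expected such a transition for every $R\ge0$, the case $R=0$ being helium. Symmetry breaking caused by Dirac exchange also occurs in crystals \cite{R}.

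Our starting point is the paper of d'Avenia, Maia and Siciliano \cite{DMS}. They introduced a family of two-component exchange terms, depending on an exponent $q$ and a coupling $\beta$, and decided when the radial ground states have one or two nontrivial components. Their system has fixed frequencies and no nucleus, and they pointed out the lack of results on uniqueness, nondegeneracy and symmetry. We address these three questions for the atomic problem that motivates their system. Thus we keep the nucleus, prescribe the charge of each orbital, and consider
\begin{equation}\label{system}\tag{$\mathcal S$}
\begin{cases}
-\Delta u-\dfrac{Z}{|x|}u+\phi_{u,v}u+\mu_1u=c\big(|u|^{2q-2}u+\beta|v|^q|u|^{q-2}u\big)\medskip\\
-\Delta v-\dfrac{Z}{|x|}v+\phi_{u,v}v+\mu_2v=c\big(|v|^{2q-2}v+\beta|u|^q|v|^{q-2}v\big)\medskip\\
\|u\|_2=\|v\|_2=1
\end{cases}
\quad\text{in }\R^3,
\end{equation}
where $\phi_{u,v}:=|\cdot|^{-1}*(u^2+v^2)$. The unknowns are the real functions $u,v\in H^1(\R^3)$ and the multipliers $\mu_1,\mu_2\in\R$. A \emph{ground state} is a minimizer of
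\begin{align*}
E_{c,\beta}(u,v):={}&\|\nabla u\|_2^2+\|\nabla v\|_2^2-Z\int\frac{u^2+v^2}{|x|}+\frac12D(u^2+v^2)\\
&-\frac cq\int\big(|u|^{2q}+|v|^{2q}+2\beta|u|^q|v|^q\big)
\end{align*}
among all normalized pairs, with no symmetry imposed. After a dilation by a factor $2$, the energy \eqref{Xalpha} becomes $2E_{c,0}$ with
\[
q=\frac43,\qquad c=\frac{3\alpha}{2}\,c_D,\qquad\text{where }c_D:=\Big(\frac6\pi\Big)^{1/3}.
\]

Our main result is the following.

\begin{Th}\label{th:main}
Let $q\in(1,5/3)$, $c\ge0$, $\beta\ge0$ and $Z\ge2$. Assume that
\begin{equation}\label{H}
Z\ge3,\qquad\text{or}\qquad q=\frac43\ \text{ and }\ Z+\frac{(1+\beta)c}{c_D}\ge3 .
\end{equation}
Then there is a positive, radial and strictly decreasing function $\w$ such that:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{i} the ground states of \eqref{system} are exactly the four pairs $(\pm\w,\pm\w)$;
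\item\label{ii} if $\beta=0$, then $(\w,\w)$ is the only solution of \eqref{system} with positive radial components, and $\mu_1=\mu_2=:\mu>0$;
\item\label{iii} if $\beta=0$, the ground state is nondegenerate. More precisely, the operator
\[
L:=-\Delta-\frac Z{|x|}+\phi_{\w,\w}+\mu-(2q-1)c\,\w^{2q-2}
\]
satisfies $(L\xi,\xi)\ge\delta\|\xi\|^2_{H^1}$ for some $\delta>0$ and all $\xi\in H^1(\R^3)$ with $\int\w\xi=0$. Hence the second variation
\[
(L\xi,\xi)+(L\zeta,\zeta)+2D(\w\xi+\w\zeta)
\]
is coercive on the tangent space to the constraints.
\end{enumerate}
\end{Th}

\begin{Cor}
For every $Z\ge2$ and every $\alpha\ge2/3$, the energy \eqref{Xalpha} has a unique normalized minimizer up to signs. It is radial and nondegenerate, and $|u|=|v|$.
\end{Cor}

Let us comment on these statements.

To our knowledge, this is the first uniqueness result for the spin density model of a neutral two-electron atom at the physical exchange constant. Since $\alpha$ has no upper bound, it also shows that the symmetry breaking for strong exchange expected in \cite{HHL} does not occur at $R=0$.

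The main difficulty comes from spin perturbations $(\xi,-\xi)$. They leave the total density unchanged to first order, so the positivity of the Coulomb energy does not help against them. We must therefore prove that each orbital is stable in its own \emph{frozen} mean field $W$. It is classical to test this with the generator of dilations, see \cite{W}, and the test succeeds when $2W+rW'$ is increasing. For a neutral atom this monotonicity is false, because the nucleus is completely screened.

We replace it by an integrated condition. We first show that the density of each orbital is a log-convex function of $|x|^2$. This allows a comparison with Gaussians, from which we obtain that the exchange term compensates the loss due to screening, whatever the shape of the other orbital (Lemma \ref{lem:key}). As a consequence, \emph{every} positive radial solution is a nondegenerate local minimizer. A continuation to the hydrogen atom, in the spirit of \cite{FL}, then gives uniqueness.

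The result has some limits. We fix one electron of each spin, as in \cite{HHL}. The argument does not cover helium with $0<\alpha<2/3$. The nucleus is essential, so the corresponding questions for the translation invariant system of \cite{DMS} are not settled here.

The paper is organized as follows. Section \ref{sec:prel} contains the basic properties of positive radial solutions and the statement of the key inequality. In Section \ref{sec:exist} we show that ground states exist and are radial. Section \ref{sec:shape} describes the shape of the orbitals, and Section \ref{sec:lin} is devoted to nondegeneracy. Theorem \ref{th:main} is proved in Section \ref{sec:uniq}, and the key inequality in Appendix \ref{app}.

\subsection*{Notations}
\begin{itemize}
\item Integrals of functions of $x$ are taken over $\R^3$, and $\|\cdot\|_p$ is the $L^p$ norm.
\item $H^1_{\rm r}$ is the subspace of radial functions in $H^1(\R^3)$. A radial function is identified with its profile in $r=|x|$.
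\item $(L\xi,\xi)$ is the quadratic form of $L$ on $H^1(\R^3)$, and $s_+:=\max\{s,0\}$.
\end{itemize}

\section{Preliminary results}\label{sec:prel}

The case $\beta>0$ will be reduced to $\beta=0$. In view of the continuation argument we insert a parameter $\lambda\in[0,1]$ and study
\begin{equation}\label{Sl}\tag{$\mathcal S_{\lambda,c}$}
\begin{cases}
-\Delta u+Wu+\mu_1u=c|u|^{2q-2}u\\
-\Delta v+Wv+\mu_2v=c|v|^{2q-2}v\\
\|u\|_2=\|v\|_2=1,
\end{cases}
\qquad W:=-\frac Z{|x|}+\lambda\phi_{u,v}.
\end{equation}
Throughout the paper $q\in(1,5/3)$, $c\geq0$ and $Z\ge2$.

Let $(u,v)$ be a positive radial solution of \eqref{Sl}. The two components play the same role, so we state everything for $u$. We write $\mu:=\mu_1$ and
\[
F(r):=\int_{|x|<r}u^2,\qquad \widetilde F(r):=\int_{|x|<r}v^2,\qquad I:=F'=4\pi r^2u^2,
\]
\[
P:=c\,u^{2q-2},\qquad V:=W+\mu-P,\qquad a:=-\frac{ru'}{u},\qquad \av f:=\int_0^\infty fI\,dr.
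\]
Thus $\Delta u=Vu$. By Newton's theorem,
\begin{equation}\label{newton}
r^2W'=Z-2\lambda+\lambda(1-F)+\lambda(1-\widetilde F),\qquad -\frac Zr\le W\le-\frac{Z-2\lambda}{r}\le0 .
\end{equation}
In particular $r^2W'$ is positive and nonincreasing.

We have $\mu>0$. Otherwise $u$ would be superharmonic, hence bounded below by a positive multiple of $1/r$ for $r\ge1$, and this is impossible in $L^2(\R^3)$. By standard elliptic theory, $u\in C^1([0,\infty))\cap C^\infty((0,\infty))$, $u'(0)=-Zu(0)/2<0$, and $u,u'$ decay exponentially. These facts justify the vanishing of the boundary terms below.

The following inequality is our main tool. It concerns a single density and involves no equation. Its proof is elementary and is given in Appendix \ref{app}.

\begin{Lem}\label{lem:key}
Let $u$ be a positive, bounded, radial function, of class $C^1$ for $r>0$, with $\|u\|_2=1$. Define $F$ and $a$ as above, and assume that $a/r^2$ is positive and nonincreasing. Set
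\[
m:=rF',\qquad\gamma:=\Big(\frac{4}{9\pi^2}\Big)^{1/3},\qquad
J:=1-F-m+\min\{1,\gamma\,a\,m^{1/3}\}-\Big(\frac mF-2\Big)_+ .
\]
Then
\[
\int_0^R\frac{FJ}{r^2}\,dr>0\qquad\text{for every }R>0 .
\]
\end{Lem}

\section{Existence and radial symmetry of ground states}\label{sec:exist}

The results of this section are standard in nature; see \cite{AC,G} for existence, and \cite{GV} for a symmetry result for Hartree equations with a nucleus. We include the short proofs. Rearrangement increases the repulsion between the electrons, but for $Z\geq 2$ the gain in nuclear attraction is at least as large.

\begin{Prop}\label{prop:exist}
The functional $E_{c,0}$ has a minimizer among normalized pairs. If $(u,v)$ is any such minimizer, then $(|u|,|v|)$ is a positive radial solution of $(\mathcal S_{1,c})$.
\end{Prop}

\begin{proof}
Let $u,v\ge0$ with $\|u\|_2,\|v\|_2\le1$, and let $u^*,v^*$ be their symmetric decreasing rearrangements. Put $\sigma:=u^2+v^2-(u^*)^2-(v^*)^2$ and $W^*:=-Z/|x|+\phi_{u^*,v^*}$. Expanding the Coulomb term we get
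\begin{equation}\label{rearr}
\begin{split}
E_{c,0}(u,v)-E_{c,0}(u^*,v^*)={}&\|\nabla u\|_2^2-\|\nabla u^*\|_2^2+\|\nabla v\|_2^2-\|\nabla v^*\|_2^2+\frac12D(\sigma)\\
&+\int W^*\big(u^2-(u^*)^2\big)+\int W^*\big(v^2-(v^*)^2\big).
\end{split}
\end{equation}
By Newton's theorem, $-W^*$ is nonnegative and nonincreasing, so the last two integrals are nonnegative \cite[Theorem 3.4]{LL}. By the P\'olya--Szeg\H o inequality and the positivity of $D$, the first line of the right-hand side is nonnegative too.

We minimize $E_{c,0}$ under the relaxed constraints $\|u\|_2,\|v\|_2\le1$. Since $q<5/3$, minimizing sequences are bounded in $H^1$ by the Gagliardo--Nirenberg inequality. By \eqref{rearr} we may take them nonnegative and radial. The compact embedding of $H^1_{\rm r}$ into $L^p(\R^3)$, $2<p<6$, then gives a nonnegative radial minimizer $(u,v)$.

Suppose that $\|u\|_2<1$. Then $u$ solves its equation with $\mu_1=0$ and $W\le0$. Being superharmonic and in $L^2$, it vanishes. But for $\varphi=e^{-(Z-1)|x|/2}$ and small $\varepsilon>0$,
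\[
E_{c,0}(\varepsilon\varphi,v)-E_{c,0}(0,v)\le\varepsilon^2\int\Big(|\nabla\varphi|^2-\frac{Z-1}{|x|}\varphi^2\Big)+O(\varepsilon^4)<0,
\]
a contradiction. The same applies to $v$, so the minimizer is normalized.

Finally, let $(u,v)$ be any normalized minimizer. Then $(|u|,|v|)$ is also a minimizer. It solves $(\mathcal S_{1,c})$, and its components are continuous and positive by the Harnack inequality. For this pair $-W^*$ is strictly decreasing and the last two integrals in \eqref{rearr} vanish. The equality case of \cite[Theorem 3.4]{LL} shows that $|u|$ and $|v|$ are radial.
\end{proof}

\section{The shape of positive radial solutions}\label{sec:shape}

Here we check that Lemma \ref{lem:key} applies to every positive radial solution. The second part of the proof is a Riccati argument of the kind used for linear problems in \cite{BGM,AB}.

\begin{Lem}\label{lem:shape}
If $(u,v)$ is a positive radial solution of \eqref{Sl}, then $u'<0$ and $k:=a/r^2$ is nonincreasing on $(0,\infty)$.
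\end{Lem}

\begin{proof}
The function $\mathcal P:=(u')^2-(W+\mu)u^2+\frac1qPu^2$ tends to $0$ at infinity and satisfies
\[
\mathcal P'=-\frac4r(u')^2-W'u^2<0 .
\]
Hence $\mathcal P>0$. At a zero of $u'$ this gives $W+\mu<P/q\le P$, so that $u''=Vu<0$. On the other hand $u'(0)<0$, so at a first zero of $u'$ we would have $u''\ge0$. Therefore $u'<0$ everywhere, $k>0$, and $P$ is nonincreasing.

Since $k=-u'/(ru)$, the equation for $u$ reads $rk'=r^2k^2-3k-V$. Thus
\[
X:=r^4u^2k'=r^3(u')^2+3r^2uu'-r^3Vu^2
\]
tends to $0$ as $r\to0$ and as $r\to\infty$. Differentiating, and using $V'=W'+(2q-2)rkP$, we find
\[
X'=r^4u^2\Big(2k^2-\frac{V'}r\Big)=r^4u^2k^2\,(2-\Theta),\qquad
\Theta:=\frac{r^2W'}{r^3k^2}+\frac{(2q-2)P}{k}.
\]
Suppose that $\{X>0\}$ has a component $(r_1,r_2)$, with $0\le r_1<r_2\le\infty$. Then $X$ tends to $0$ at both ends. On this interval $k$ increases, so $\Theta$ decreases. At some point of the interval $X'>0$, that is $\Theta<2$. Then $X'>0$ from that point up to $r_2$, which is impossible. Hence $k'\le0$.
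\end{proof}

\section{Nondegeneracy of positive radial solutions}\label{sec:lin}

In this section $(u,v)$ is any positive radial solution of \eqref{Sl}, and we assume that
\begin{equation}\label{Hl}
Z\ge3\lambda,\qquad\text{or}\qquad q=\frac43\ \text{ and }\ Z+\frac c{c_D}\ge3\lambda .
\end{equation}
Our goal is the following.

\begin{Prop}\label{prop:coercive}
Let $L_u:=-\Delta+W+\mu-(2q-1)P$. There is $\delta>0$ such that $(L_u\xi,\xi)\ge\delta\|\xi\|_{H^1}^2$ for all $\xi\in H^1(\R^3)$ with $\int u\xi=0$.
\end{Prop}

We need two lemmas. Let us set
\[
h:=(5-3q)P-2W-rW',\qquad e_s:=\mathbf 1_{(0,s)}-F(s)\quad(s>0).
\]
Note that $\av{e_s}=0$, and that $\av{e_sf}\ge0$ whenever $f$ is nonincreasing. The function $h$ need not be monotone, but it has this last property.

\begin{Lem}\label{lem:h}
For every $s>0$ we have $\av{e_sh}>0$.
\end{Lem}

\begin{proof}
We claim that
\begin{equation}\label{star}
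-\int_0^RFh'\,dr>0\qquad\text{for every }R>0 .
\end{equation}
We have $rP'=-(2q-2)aP$ and $r^2(2W+rW')'=(r^3W')'$. Hence, by \eqref{newton} and with $m=rF'$,
\begin{equation}\label{hprime}
-r^2h'=\Sigma+\lambda(1-F-m)+\lambda\big(r(1-\widetilde F)\big)',
\end{equation}
where
\[
\Sigma:=Z-2\lambda+(5-3q)(2q-2)\,a\,rP .
\]
If $\lambda=0$, then \eqref{star} is clear. Let $\lambda>0$. If $Z\ge3\lambda$, then $\Sigma\ge\lambda$. If $q=4/3$, then $rP=c\,(m/4\pi)^{1/3}$, and $\frac23c_D(4\pi)^{-1/3}=\gamma$ gives
\[
\Sigma=Z-2\lambda+\frac{c}{c_D}\,\gamma\,a\,m^{1/3}.
\]
Since $Z\geq2\lambda$, in both cases of \eqref{Hl} we obtain
\begin{equation}\label{Sigma}
\Sigma\ge\lambda\min\{1,\gamma\,a\,m^{1/3}\}.
\end{equation}
About the second orbital we only use that $0\le\widetilde F\le1$. An integration by parts gives
\begin{equation}\label{other}
\begin{split}
\int_0^R\frac F{r^2}\big(r(1-\widetilde F)\big)'dr
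&=\frac{F(R)(1-\widetilde F(R))}{R}-\int_0^R(1-\widetilde F)\,\frac{m-2F}{r^2}\,dr\\
&\ge-\int_0^R\frac F{r^2}\Big(\frac mF-2\Big)_+dr .
\end{split}
\end{equation}
By \eqref{hprime}, \eqref{Sigma} and \eqref{other}, the left-hand side of \eqref{star} is at least $\lambda\int_0^RFJr^{-2}dr$. This is positive by Lemmas \ref{lem:key} and \ref{lem:shape}, and the claim is proved.

Now let $M(s):=F(s)^{-1}\int_0^shI\,dr$. Since $Fh\to0$ at the origin,
\[
M'(s)=\frac{I(s)}{F(s)^2}\int_0^sFh'\,dr<0 .
\]
Therefore $\av{e_sh}=F(s)\big(M(s)-M(\infty)\big)>0$.
\end{proof}

The generator of the dilations that preserve the $L^2$ norm is $\frac32u+ru'=u(\frac32-a)$. The next lemma shows that $a'$ is a strict supersolution for the symmetric kernel
\[
K(s,t):=(2q-2)\av{Pe_se_t}.
\]

\begin{Lem}\label{lem:K}
We have $K\ge0$, $a'>0$, and
\begin{equation}\label{super}
I(s)a'(s)-\int_0^\infty K(s,t)a'(t)\,dt=\av{e_sh}\qquad\text{for every }s>0 .
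\end{equation}
\end{Lem}

\begin{proof}
Let $\Pi(s):=\int_0^sPI\,dr$. Since $P$ is nonincreasing, $\Pi(s)\ge F(s)\Pi(\infty)$. So, for $s\le t$,
\[
\av{Pe_se_t}=\big(1-F(t)\big)\big(\Pi(s)-F(s)\Pi(t)\big)+F(s)F(t)\big(\Pi(\infty)-\Pi(t)\big)\ge0 .
\]

The equation for $u$ gives $ra'=a^2-a-r^2V$. Differentiating and using $rI'=(2-2a)I$, we get
\begin{equation}\label{Ia}
(Ia')'=-(2V+rV')I=\Big[h+(2q-2)P\Big(\frac32-a\Big)-2\mu\Big]I .
\end{equation}
The function $Ia'=4\pi\big(r^3(u')^2+r^2uu'-r^3Vu^2\big)$ vanishes at $0$ and at infinity. Multiplying \eqref{Ia} by $e_s$ and integrating, we obtain
\begin{equation}\label{Ia2}
I(s)a'(s)=\av{e_sh}+(2q-2)\av{e_sP(\tfrac32-a)}.
\end{equation}
Moreover
\begin{equation}\label{rPI}
(rPI)'=(3-2qa)PI,
\end{equation}
and so
\[
\av{e_sP(\tfrac32-a)}=\frac{sP(s)I(s)}{2q}+\frac{3(q-1)}{2q}\av{e_sP}\ge0 .
\]
Together with \eqref{Ia2} and Lemma \ref{lem:h}, this shows that $a'>0$.

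Finally, $\av a=3/2$ because $(rI)'=(3-2a)I$. Writing
\[
e_t(r)=\int_0^\infty\big(\mathbf 1_{\{r<t\}}-\mathbf 1_{\{\varrho<t\}}\big)I(\varrho)\,d\varrho,
\]
we see that
\[
\int_0^\infty a'(t)|e_t(r)|\,dt\le a(r)+\frac32,\qquad \int_0^\infty a'(t)e_t(r)\,dt=\frac32-a(r).
\]
By Fubini's theorem, \eqref{Ia2} is the same as \eqref{super}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coercive}]
We proceed in three steps.

\noindent\textbf{Step 1:} \emph{radial functions.}
Let $\xi=u\eta$, where $\eta$ is smooth, $\eta'$ has compact support in $(0,\infty)$, and $\av\eta=0$. Then $\eta=-\int_0^\infty\eta'(s)e_s\,ds$. Testing the equation for $u$ with $u\eta^2$ gives
\[
(L_u\xi,\xi)=\av{(\eta')^2}-(2q-2)\av{P\eta^2}
=\int_0^\infty I(\eta')^2ds-\int_0^\infty\!\!\int_0^\infty K(s,t)\eta'(s)\eta'(t)\,dsdt .
\]
We apply the Schur test, that is, the inequality
\[
2\eta'(s)\eta'(t)\le\frac{a'(t)}{a'(s)}\eta'(s)^2+\frac{a'(s)}{a'(t)}\eta'(t)^2 .
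\]
By Lemma \ref{lem:K} it yields
\begin{equation}\label{radial}
(L_u\xi,\xi)\ge\int_0^\infty\frac{\av{e_sh}}{a'(s)}\,\Big|\Big(\frac\xi u\Big)'(s)\Big|^2ds .
\end{equation}
Such functions $\xi$ are dense in $\{\xi\in H^1_{\rm r}:\int u\xi=0\}$. Indeed, one approximates by radial functions in $C_c^\infty(\R^3\setminus\{0\})$ and subtracts their projections on $u$. By Fatou's lemma, \eqref{radial} holds on this whole space. By Lemma \ref{lem:h}, its right-hand side vanishes only if $\xi/u$ is constant, that is, only if $\xi=0$.

\noindent\textbf{Step 2:} \emph{higher spherical harmonics.}
The function $g:=-u'$ is positive and satisfies
\[
-g''-\frac2rg'+\Big(\frac2{r^2}+W+\mu-(2q-1)P\Big)g=W'u>0 .
\]
Let $\xi=f(r)Y_\ell(x/|x|)$, with $f\in C_c^\infty((0,\infty))$ and $Y_\ell$ a spherical harmonic of degree $\ell\ge1$. Testing the last equation with $f^2/g$ and using $\ell(\ell+1)\ge2$, we get
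\[
(L_u\xi,\xi)\ge\int\frac{W'u}{g}\,\xi^2 .
\]
By orthogonality, density and Fatou's lemma, this holds for all $\xi\in H^1(\R^3)$ with zero spherical means.

\noindent\textbf{Step 3:} \emph{coercivity.}
By Steps 1 and 2, $(L_u\xi,\xi)>0$ for every $\xi\ne0$ with $\int u\xi=0$. The form is the sum of $\|\nabla\xi\|_2^2+\mu\|\xi\|_2^2$, with $\mu>0$, and of a weakly continuous quadratic form. Hence it is coercive on this subspace.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\begin{Prop}\label{prop:uniq}
If \eqref{Hl} holds with $\lambda=1$, then $(\mathcal S_{1,c})$ has at most one positive radial solution.
\end{Prop}

\begin{proof}
For $t\in[0,1]$ let $\mathcal Z_t\subset H^1_{\rm r}\times H^1_{\rm r}\times\R^2$ be the set of positive radial solutions $(u,v,\mu_1,\mu_2)$ of $(\mathcal S_{t,tc})$. The parameters $(t,tc)$ satisfy \eqref{Hl} for every $t\in[0,1]$.

\noindent\textbf{Step 1:} \emph{for $t$ close to $t_0\in[0,1]$, the set $\mathcal Z_t$ has exactly one point near each given point of $\mathcal Z_{t_0}$.}
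The two equations and the two constraints define a $C^1$ map with values in $(H^1_{\rm r})^*\times(H^1_{\rm r})^*\times\R^2$. Since $\mu_1,\mu_2>0$, its derivative in $(u,v,\mu_1,\mu_2)$ at a point of $\mathcal Z_{t_0}$ is Fredholm of index zero. An element $(\xi,\zeta,\nu_1,\nu_2)$ of the kernel satisfies $\int u\xi=\int v\zeta=0$ and
\[
(L_u\xi,\xi)+(L_v\zeta,\zeta)+2t_0D(u\xi+v\zeta)=0 .
\]
By Proposition \ref{prop:coercive}, $\xi=\zeta=0$, and then $\nu_1=\nu_2=0$. The implicit function theorem gives a locally unique branch $(u_t,v_t,\mu_1(t),\mu_2(t))$ of radial solutions.

These solutions are positive. Indeed, $u_t$ is an eigenfunction, with eigenvalue $-\mu_1(t)$, of
\[
-\Delta-\frac Z{|x|}+t\phi_{u_t,v_t}-tc|u_t|^{2q-2},
\]
whose quadratic form depends continuously on $t$. At $t=t_0$ this eigenvalue is the lowest one, and it is simple and isolated. The same is then true for $t$ near $t_0$. So $u_t$ has a strict sign, which is positive by continuity. The same argument applies to $v_t$.

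\noindent\textbf{Step 2:} \emph{for $t_1<1$, the set $\{(t,z):0\le t\le t_1,\ z\in\mathcal Z_t\}$ is compact.}
Testing the equation with $u$ gives $\av V=-\|\nabla u\|_2^2$, and integrating \eqref{Ia} gives $\av{2V+rV'}=0$. By \eqref{rPI}, \eqref{newton} and the Hardy and Gagliardo--Nirenberg inequalities,
\[
2\|\nabla u\|_2^2=\av{rW'}+\frac{3(q-1)}{q}\av P\le C\|\nabla u\|_2+C\|\nabla u\|_2^{3(q-1)},
\]
with $C$ independent of $t$. As $3(q-1)<2$, the function $u$ is bounded in $H^1$. Hence $\mu_1=\av{P-W}-\|\nabla u\|_2^2$ is bounded above. Since $-\mu_1$ is the lowest eigenvalue of $-\Delta+W-P$, we also get from \eqref{newton} that
\[
\mu_1\ge\frac{(Z-2t_1)^2}4>0 .
\]
The same bounds hold for $v$ and $\mu_2$.

Along a weakly convergent sequence of solutions, the terms $(P-W)u$ converge in $H^{-1}$, by the compact embeddings of $H^1_{\rm r}$ and the compactness of $|x|^{-1}:H^1\to H^{-1}$. Since $u=(-\Delta+\mu_1)^{-1}(P-W)u$, the convergence is strong in $H^1$. The limit is a normalized nonnegative solution, hence a positive one.

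\noindent\textbf{Step 3:} \emph{conclusion.}
By Steps 1 and 2, the number of points of $\mathcal Z_t$ is finite and constant for $t\in[0,1)$. It equals $1$ at $t=0$, where both components must be the ground state of $-\Delta-Z/|x|$. If $\mathcal Z_1$ had two points, Step 1 would give two points of $\mathcal Z_t$ for $t<1$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let first $\beta=0$. By Propositions \ref{prop:exist} and \ref{prop:uniq}, system \eqref{system} has exactly one positive radial solution. The system is invariant under the exchange of the components, so this solution has the form $(\w,\w)$, with $\mu_1=\mu_2$. By Lemma \ref{lem:shape}, $\w$ is strictly decreasing. This proves \eqref{ii}, and \eqref{iii} follows from Proposition \ref{prop:coercive}.

If $(u,v)$ is a ground state, then $|u|=|v|=\w$ by Proposition \ref{prop:exist}. The quotients $u/\w$ and $v/\w$ belong to $H^1_{\rm loc}(\R^3)$ and take only the values $\pm1$, so they are constant. This proves \eqref{i} for $\beta=0$.

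If $\beta>0$, we write
\[
E_{c,\beta}(u,v)=E_{(1+\beta)c,0}(u,v)+\frac{c\beta}{q}\int\big(|u|^q-|v|^q\big)^2 .
\]
By \eqref{H}, the case already proved applies to $E_{(1+\beta)c,0}$, and the last integral vanishes on its minimizers. Hence the two functionals have the same minimizers.
\end{proof}

\begin{Rem}
The last argument applies to any exchange energy density $G(u^2,v^2)$ such that $G(s,t)\le s^q+t^q$, with equality for $s=t$. In particular, conclusion \eqref{i} holds for $G(s,t)=2^{1-q}(s+t)^q$. For $q=4/3$ this is Slater's original approximation in terms of the total density.
\end{Rem}

\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app}

We will show that, for every $r>0$,
\begin{equation}\label{point}
J\ge m\,\psi(F),\qquad
\psi(x):=\begin{cases}
1/50&\text{if }0<x\le0.48,\\
-1/50&\text{if }0.48<x\le0.67,\\
0&\text{if }0.67<x<1.
\end{cases}
\end{equation}
This implies the lemma. Indeed, $\Gamma(x):=\int_0^xt\psi(t)\,dt$ is positive on $(0,1)$, because $2(0.48)^2>(0.67)^2$. Since $F=O(r^3)$ at the origin,
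\[
\int_0^R\frac{FJ}{r^2}\,dr\ge\int_0^R\frac{(\Gamma(F))'}{r}\,dr=\frac{\Gamma(F(R))}R+\int_0^R\frac{\Gamma(F)}{r^2}\,dr>0 .
\]

\noindent\textbf{Step 1:} \emph{comparison with Gaussians.}
For $b>0$ let
\[
A(b):=\int_0^1s^2e^{b(1-s^2)}ds=\sum_{n\ge0}\frac{(2b)^n}{(2n+3)!!},\qquad
B(b):=\int_1^\infty s^2e^{b(1-s^2)}ds,
\]
and
\[
\frac1{m_b}:=A(b)+B(b)=\frac{\sqrt\pi}4\,b^{-3/2}e^b,\qquad F_b:=m_bA(b).
\]
The function $A$ is increasing. Both $B$ and
\begin{equation}\label{bB}
bB(b)=\frac12+\frac12\int_1^\infty e^{b(1-s^2)}ds
\end{equation}
are decreasing. The map $b\mapsto F_b$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$.

Fix $r>0$, and write $F,m,a$ for the values at $r$. Choose $b$ with $F_b=F$ and put $\tau:=m/m_b$. By assumption $\log u^2$ is a convex function of $r^2$, with derivative $-a/r^2$. Hence $u^2(rs)\ge u^2(r)e^{a(1-s^2)}$ for all $s>0$. Integrating against $4\pi r^3s^2ds$ over $(0,1)$ and over $(1,\infty)$, we get $F\ge mA(a)$ and $1-F\ge mB(a)$, that is,
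\[
\tau A(a)\le A(b),\qquad\tau B(a)\le B(b).
\]
If $a\ge b$, the first inequality gives $\tau\le1$. If $a<b$, the second one and \eqref{bB} give $\tau\le a/b$. In both cases
\[
\tau\le1\qquad\text{and}\qquad a\ge\tau b .
\]
Set
\[
Y(b):=\gamma\,b\,m_b^{-2/3}=(36\pi)^{-1/3}e^{2b/3},\qquad (36\pi)^{-1/3}=0.20678\ldots
\]
Then $\gamma am^{1/3}\ge\tau^{4/3}m_bY(b)$. Moreover $m_bY(b)$ is a multiple of $b^{3/2}e^{-b/3}$, which is largest at $b=9/2$, so that
\[
m_bY(b)\le\frac4{\sqrt\pi}(36\pi)^{-1/3}\Big(\frac9{2e}\Big)^{3/2}=0.9939\ldots<1 .
\]
Therefore $J_0:=1-F-m+\min\{1,\gamma am^{1/3}\}$ satisfies
\begin{equation}\label{J0}
\frac{J_0}m\ge\frac{B(b)}\tau+\tau^{1/3}Y(b)-1 .
\end{equation}

\noindent\textbf{Step 2:} \emph{$J_0\ge m\psi(F)$.}
The function $\Phi:=B+Y-1$ is convex. The series for $A$ and the formula for $A+B$ give the following values, with errors smaller than $10^{-4}$.
\[
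\begin{array}{c|ccccr}
b&A&B&Y&F_b&\Phi\ \ \ \\\hline
1.15&0.5532&0.5816&0.4451&0.4875&0.0267\\
1.5&0.6576&0.4233&0.5621&0.6084&-0.0146\\
1.7&0.7289&0.3655&0.6423&0.6660&0.0077\\
2&0.8549&0.3027&0.7845&0.7385&0.0871
\end{array}
\]

Let first $b\ge2$. Then $\psi(F)=0$. By \eqref{bB},
\[
BY^3\ge\frac{e^{2b}}{72\pi b}\ge\frac{e^4}{144\pi}>\frac{27}{256}.
\]
The arithmetic--geometric mean inequality gives $B/\tau+\tau^{1/3}Y\ge4(BY^3/27)^{1/4}>1$. Hence $J_0>0$ by \eqref{J0}.

Let now $b<2$. Then $3B(b)\ge3B(2)>Y(2)\ge Y(b)$. Since $\tau^{1/3}\ge1-\frac13(\frac1\tau-1)$ and $\tau\le1$, inequality \eqref{J0} gives
\begin{equation}\label{J0Phi}
\frac{J_0}{m}\ge\Phi(b).
\end{equation}
So it suffices to prove that $\Phi(b)\ge\psi(F_b)$.

If $F_b\le0.48$, then $b<1.15$, and convexity gives $\Phi(b)\ge\Phi(1.15)>1/50$. If $F_b>0.67$, then $b>1.7$, and convexity gives $\Phi(b)\ge\Phi(1.7)>0$.

It remains to check that $\Phi>-1/50$ everywhere. From $B'=(1-\frac3{2b})B-\frac1{2b}$ we get
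\[
\Phi'(\tfrac32)=\tfrac23Y(\tfrac32)-\tfrac13\in(0,0.042),\qquad
B''(\tfrac32)=\tfrac23B(\tfrac32)+\tfrac29>\tfrac12 .
\]
Thus $\Phi$ is increasing on $[\frac32,\infty)$. By the integral formula for $B$, the function $B''$ is decreasing, so $\Phi''>\frac12$ on $(0,\frac32]$. Hence
\[
\Phi\ge\Phi(\tfrac32)-\Phi'(\tfrac32)^2>-0.017 .
\]

\noindent\textbf{Step 3:} \emph{the case $m>2F$.}
If $m\le2F$, then $J=J_0$ and \eqref{point} is proved. Let $m>2F$. Since $m/F=\tau/A(b)$ and $A(1)>\frac13+\frac2{15}+\frac4{105}>\frac12$, we have $b<1$. By \eqref{J0Phi} and $m\le m_b$,
\begin{equation}\label{last}
\frac Jm\ge\Phi(b)-\frac1{F_b}+\frac2{m_b}=\frac1{m_b}\Big(3-\frac1{A(b)}\Big)+Y(b)-A(b)-1 .
\end{equation}
Write $3A(b)=1+\frac25b\sigma$, so that $\sigma\ge1+\frac27b+\frac4{63}b^2$. For $0<b\le1$,
\[
\Big(1+\frac27b+\frac4{63}b^2\Big)\Big(1-\frac9{35}b\Big)=1+\frac{b\,(63-22b-36b^2)}{2205}\ge1,
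\]
and so $1/\sigma\le1-\frac9{35}b$. It follows that
\[
3-\frac1{A(b)}=\frac{6b}{5}\Big(\frac1\sigma+\frac25b\Big)^{-1}\ge\frac{6b}5\Big(1+\frac b7\Big)^{-1}\ge\frac{6b}5\,e^{-b/7}.
\]
The function $b^{-1/2}e^{6b/7}$ is smallest at $b=7/12$. Therefore
\[
\frac1{m_b}\Big(3-\frac1{A(b)}\Big)\ge\frac{3\sqrt\pi}{10}\,b^{-1/2}e^{6b/7}\ge\frac3{10}\sqrt{\frac{12\pi e}{7}}>1.1478 .
\]
Finally, for $0<b\le1$, bounding the tail of the series for $A$ by a geometric series of ratio $2/9$, we have
\[
A(b)\le\frac13+\frac2{15}b+\frac{12}{245}b^2,\qquad
Y(b)\ge(36\pi)^{-1/3}\Big(1+\frac23b+\frac29b^2\Big).
\]
Hence
\[
Y(b)-A(b)\ge-0.1266+0.0045\,b-0.0031\,b^2\ge-0.1266 .
\]
By \eqref{last}, $J/m>0.0212>1/50\ge\psi(F)$. This completes the proof of \eqref{point}. \qed

\begin{thebibliography}{99}

\bibitem{AC} A. Anantharaman, E. Canc\`es, \emph{Existence of minimizers for Kohn--Sham models in quantum chemistry}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2425--2455.

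\bibitem{AB} M.S. Ashbaugh, R.D. Benguria, \emph{Log-concavity of the ground state of Schr\"odinger operators: a new proof of the Baumgartner--Grosse--Martin inequality}, Phys. Lett. A 131 (1988), 273--276.

\bibitem{BGM} B. Baumgartner, H. Grosse, A. Martin, \emph{The Laplacian of the potential and the order of energy levels}, Phys. Lett. B 146 (1984), 363--366.

\bibitem{BBL} R. Benguria, H. Brezis, E.H. Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. 79 (1981), 167--180.

\bibitem{CCM} E. Canc\`es, R. Chakir, Y. Maday, \emph{Numerical analysis of the planewave discretization of some orbital-free and Kohn--Sham models}, ESAIM Math. Model. Numer. Anal. 46 (2012), 341--388.

\bibitem{DMS} P. d'Avenia, L.A. Maia, G. Siciliano, \emph{Hartree--Fock type systems: existence of ground states and asymptotic behavior}, J. Differential Equations 335 (2022), 580--614.

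\bibitem{D} P.A.M. Dirac, \emph{Note on exchange phenomena in the Thomas atom}, Proc. Cambridge Philos. Soc. 26 (1930), 376--385.

\bibitem{FL} R.L. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{GV} V. Georgiev, G. Venkov, \emph{Symmetry and uniqueness of minimizers of Hartree type equations with external Coulomb potential}, arXiv:1008.3871.

\bibitem{G} D. Gontier, \emph{Existence of minimizers for Kohn--Sham within the local spin density approximation}, Nonlinearity 28 (2015), 57--76.

\bibitem{GH} M. Griesemer, F. Hantsch, \emph{Unique solutions to Hartree--Fock equations for closed shell atoms}, Arch. Ration. Mech. Anal. 203 (2012), 883--900.

\bibitem{HHL} M. Holst, H. Hu, J. Lu, J.L. Marzuola, D. Song, J. Weare, \emph{Symmetry breaking and the generation of spin ordered magnetic states in density functional theory due to Dirac exchange for a hydrogen molecule}, arXiv:1902.03497.

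\bibitem{KS} W. Kohn, L.J. Sham, \emph{Self-consistent equations including exchange and correlation effects}, Phys. Rev. 140 (1965), A1133--A1138.

\bibitem{LB} C. Le Bris, \emph{Some results on the Thomas--Fermi--Dirac--von Weizs\"acker model}, Differential Integral Equations 6 (1993), 337--353.

\bibitem{LL} E.H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{R} J. Ricaud, \emph{Symmetry breaking in the periodic Thomas--Fermi--Dirac--von Weizs\"acker model}, Ann. Henri Poincar\'e 19 (2018), 3129--3177.

\bibitem{Sl} J.C. Slater, \emph{A simplification of the Hartree--Fock method}, Phys. Rev. 81 (1951), 385--390.

\bibitem{W} M.I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\end{thebibliography}

\end{document}
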